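\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathcal K}\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}\newcommand{\cA}{\mathcal A}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\CP}[1]{\mathsf C_{#1}\mathsf P}
\newcommand{\Modp}{\mathsf{Mod}_p\mathsf P}
\newcommand{\Th}{\mathrm{Th}}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{example}{Example}

\title{Approximate Polynomial Satisfiability with Alternating Quantifiers is in a Fixed Level of the Counting Hierarchy}
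\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate polynomial satisfiability (APS) over a field $k$ is the problem of deciding whether given polynomials can be made simultaneously infinitesimal. Balaji, Shirmohammadi, Tavenas, and Worrell recently placed it in the counting hierarchy $\cl{CH}$ when $k$ is $\Q$ or a finite field.

An instance of APS is a special existential sentence about the valued field $\overline{k(\varepsilon)}$. We show that \emph{all} sentences about this valued field with any fixed number of quantifier alternations can be decided in a single level of $\cl{CH}$, which does not depend on the number of alternations. For finite $k$ the bound is $\cl P^{\cl{PP}^{\cl{PP}}}$. In particular, this class contains APS and Hilbert's Nullstellensatz over finite fields. The same bounds hold for comparing two image closures, for deciding whether a polynomial image is closed, and for deciding whether a border class has a hitting set of a given size.

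The proof deterministically reduces a sentence to a game on the zeros of polynomial-size, zero-dimensional systems. The game is then evaluated without iterating resultants.
\end{abstract}

\section{Introduction}

Let $f=(f_1,\ldots,f_m)$ be a polynomial map defined over a field $k$. Hilbert's Nullstellensatz problem (HN) asks whether the origin belongs to $f(\overline k^{\,n})$. Border rank, orbit closures and the class $\overline{\cl{VP}}$ all involve limits, and so lead to the corresponding question about the Zariski closure of the image. Guo, Saxena, and Sinhababu~\cite{GSS} named this question \emph{approximate polynomial satisfiability} (APS) and solved it in $\cl{PSPACE}$. After Andrews, Garg, and Schost~\cite{AGS} proved that HN is in $\cl{CH}$, Balaji, Shirmohammadi, Tavenas, and Worrell~\cite{BSTW} proved the same for APS over $\Q$ and over finite fields. Independent proofs appear in~\cite{AHPS,AGOS}.

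\paragraph{Approximation and Alternation.}
Let $\KK=\overline{k(\varepsilon)}$, with a valuation $\nu$ that extends the order of vanishing at $\varepsilon=0$. The map $f$ is a positive instance of APS exactly when $\KK$ satisfies
\begin{equation}\label{eq:aps}
\exists x\ \bigwedge_{i=1}^m\nu(f_i(x))>0;
\end{equation}
see~\cite[Section~2]{BSTW}. This tests one given point. Questions about a whole border class need further quantifiers in front of~\eqref{eq:aps}. If these are removed block by block, each resultant is applied to the coefficients of the previous one, and the level of $\cl{CH}$ rises with every block.

We prove that this rise can be avoided. We allow any Boolean combination of valuation comparisons and any fixed number of quantifier blocks. The number of blocks affects the exponent of the running time, but not the level of $\cl{CH}$. This is an analogue of Toda's theorem~\cite{Toda} in which the quantifiers range over $\KK$.

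\paragraph{Earlier Work.}
The theory of algebraically closed valued fields is decidable by Robinson~\cite{Rob}; elimination procedures are given in~\cite{Wei,KLP}. The $\cl{CH}$ bound for APS has been extended to integral closure membership~\cite{AHPS} and to closures of images of irreducible varieties~\cite{AGOS}.

Over the reals, Meiburg~\cite{Mei} places the existential theory in $\cl{CH}$, and a preprint of OpenAI~\cite{OAI} also treats existential--universal sentences. Meiburg further shows that HN with integer coefficients is in $\cl{BPP}^{\cl{PP}^{\cl{PP}}}$. His algorithm multiplies over explicit branches of a deformed system and then extracts coefficients by a Fourier sum. We use these two operations at the end of Section~\ref{sec:p}.

\subsection{Applications}

\paragraph{Border classes.}
The following questions fall under our bound: is $\overline{\operatorname{im}f}$ contained in $\overline{\operatorname{im}g}$, and is $\operatorname{im}f$ closed? The second includes the question of whether every tensor of a given format and of border rank at most $r$ has rank at most $r$.

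\paragraph{Hitting sets.}
APS suffices to certify a given hitting set for a border class~\cite{GSS}. With further quantifiers one can ask whether there is any hitting set of a prescribed size, with no bound on the algebraic degree of its points. Precise statements are in Section~\ref{sec:relations}.

\section{Main Results and Proof Overview}\label{sec:overview}

\paragraph{Background.}
Throughout, $k$ is $\Q$ or a fixed finite field. The levels of $\cl{CH}$ are $\CP0=\cl P$ and $\CP{j+1}=\cl{PP}^{\CP j}$. We write $[n]=\{1,\ldots,n\}$. Valuations are additive, take values in arbitrary ordered abelian groups, and satisfy $\nu(0)=\infty$.

\paragraph{The Decision Problem.}
An instance of $\Th_\omega(k)$ is a sentence
\[
Q_1x_1\in\KK^{n_1}\ \cdots\ Q_\omega x_\omega\in\KK^{n_\omega}\quad\varphi,
\qquad Q_i\in\{\exists,\forall\},
\]
and the question is whether it is true. Here $\varphi$ is a Boolean formula with atoms $\nu(f)\ge\nu(g)$, where $f,g\in\Z[\varepsilon,X_1,\ldots,X_\omega]$ are given by division-free circuits. The block lengths $n_i$ are part of the input.

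The equation $f=0$ is the atom $\nu(f)\ge\nu(0)$. Rational coefficients can be cleared. Coefficients from $\F_q$ are introduced by quantifying a root of the polynomial that defines $\F_q$. Thus~\eqref{eq:aps} makes APS a special case of $\Th_1(k)$.

\paragraph{Statement of Main Results.}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every $\omega\ge1$:
\begin{enumerate}
\item $\Th_\omega(k)\in\cl P^{\CP2}\subseteq\CP3$ for every finite field $k$;
\item $\Th_\omega(\Q)\in\CP c$.
\end{enumerate}
\end{theorem}

The proof passes through an intermediate problem. A \emph{monic system} over a ring $R$ is a system
\begin{equation}\label{eq:monic}
Y_i^{d_i}=g_i(Y_1,\ldots,Y_m)\qquad(i\in[m]),
\end{equation}
with $d_i\ge1$, together with positive integer weights on the variables for which $g_i$ has smaller weighted degree than $Y_i^{d_i}$. Over an algebraically closed field it has a finite, nonempty set of zeros. We allow $m=0$, in which case there is one zero.

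A \emph{valuation game} of depth $h$ over $R$ is an expression
\[
Q_1(w_1,y_1)\ \cdots\ Q_h(w_h,y_h)\quad \nu\bigl(f_w(y_1,\ldots,y_h)\bigr)\bowtie_w0 .
\]
Each $w_j$ ranges over the binary strings of a given length. The tuple $y_j$ ranges over the zeros of a monic system that is selected by $w_1,\ldots,w_j$ and whose coefficients are polynomials over $R$ in $y_1,\ldots,y_{j-1}$. The \emph{play} $w=(w_1,\ldots,w_h)$ selects a polynomial $f_w$ over $R$ and a relation ${\bowtie_w}\in\{\ge,\le,>,<\}$.

Once $R$ is mapped into an algebraically closed valued field, the game becomes a finite AND--OR tree and has a truth value. We call the elements $f_w(y)$ its \emph{leaf values}. A \emph{tie} is a leaf value of valuation $0$.

For a game $G$, let $G_t$ be the game in which each equation~\eqref{eq:monic} is replaced by
\[
Y_i^{d_i}=1+t(g_i-1).
\]
Thus $G_1=G$. A \emph{stable game} is a game $G$ over $\Z[\varepsilon^{\pm1}]$, together with an integer $\ell_0$, that has the following properties.
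\begin{itemize}
\item All its relations are strict.
\item In $\KK$, the games $G_1$ and $G_{1+\varepsilon^\ell}$, for $\ell>\ell_0$, have no ties and all have the same truth value.
\item If $k$ has characteristic $p>0$, then every $d_i$ has the form $p^{2^e}-1$.
\end{itemize}

\begin{theorem}\label{thm:reduction}
For every $\omega$, there is a deterministic polynomial-time algorithm that turns an instance of $\Th_\omega(k)$ into a succinctly described stable game of depth at most $2\omega+8$ with the same truth value.
\end{theorem}

We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:reduction} and evaluate stable games in Section~\ref{sec:algorithm}. The main ideas are as follows.

\paragraph{Independent Infinitesimals.}
We construct the game from the innermost quantifier outwards, using parameters that are generic over the field of the free variables. The difficulty is that a move made further out may depend on these parameters, and so destroy their genericity.

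\begin{example}
Let $T$ be infinitesimal over a field $K$, and let $T'$ be infinitesimal over $K(T)$. For $x\in K$, the condition $\nu(x/T)\ge0$ means $x=0$, and $\nu(x/T')<0$ means $x\ne0$. Yet $x=T$ satisfies both. This false solution disappears if we repeat the two conditions with a second pair of infinitesimals, both much smaller than $T'$.
\end{example}

In general, a point with $n$ coordinates can interfere with at most $2n$ independent copies of the parameters. We therefore let the opponent choose among $2n+1$ copies. Koiran~\cite{Koi} uses a similar repetition to remove generic quantifiers over $\CC$.

\paragraph{Finite Sets of Moves.}
If non-strict valuation inequalities in $n$ bounded variables have a solution, then they have one at which $n$ of the functions involved have algebraically independent residues. This is the Shilov boundary principle of non-archimedean geometry. We apply it to the leaf values of the inner game. A leaf value is described by the equations along one play, so the new move is described by $n$ plays and $n$ more equations. No variable is eliminated, and the system has polynomial size.

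\paragraph{Evaluating the Game.}
In characteristic $p$ we encode the truth value in the valuation of a branched continued fraction. Its numerator and denominator are each a \emph{single} exponential product of nested sums. Nested sums in characteristic $p$ cost only a $\Modp$ oracle, whatever their constant depth, and the counting oracle that computes the product absorbs this oracle. A second counting level extracts coefficients.

In characteristic zero we replace $\varepsilon$ by a small rational number and list approximations to all complex zeros. The quantifiers then range over indices into these lists, and Toda's theorem applies.

\section{Encoding and Conventions}

\paragraph{Sizes.}
For input length $N$, \emph{exponential} means at most $2^{N^a}$, where $a$ may depend on $k$ and on $\omega$ or $h$. A game is described \emph{succinctly} by a Boolean circuit that maps each play to its systems, weights, polynomial and relation. The polynomials are lists of monomials. All integers, including exponents and $\ell_0$, are in binary.

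\paragraph{Monic systems.}
The leading monomials in~\eqref{eq:monic} are pairwise coprime. The quotient algebra $\cA$ is therefore free over $R$, with basis $\{Y^\gamma:0\le\gamma_i<d_i\}$, and all zeros are integral over $R$. Over an algebraically closed field, multiplication by $f$ on $\cA$ has characteristic polynomial $\prod_y(Z-f(y))$, where $y$ runs over the zeros with multiplicity.

The systems along a play $w$ together form one monic system: scale the weights of each block by an integer exceeding the weighted degree of its equations in the earlier blocks. We denote its algebra by $\cA_w$, and use the same notation for partial plays. The \emph{leaf polynomial} $\chi_w(Z)$ is the characteristic polynomial of $f_w$ on $\cA_w$.

Every rewriting step with~\eqref{eq:monic} lowers the weighted degree. Hence, for a succinct game over a Laurent polynomial ring, a polynomial of exponential degree and coefficient length has a multiplication matrix and a characteristic polynomial with exponential degrees and coefficient lengths.

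\begin{lemma}\label{lem:zeros}
Let $\DD$ be a subring of an algebraically closed field that contains the coefficients of a monic system and the coordinates of its zeros. Then every homomorphism $\pi$ from $\DD$ to an algebraically closed field maps these zeros onto the zeros of the image system.
\end{lemma}
\begin{proof}
Apply $\pi$ to the factorisation $\prod_y(Z-\sum_iZ_iy_i)$ of the characteristic polynomial of $\sum_iZ_iY_i$, where the $Z_i$ are indeterminates.
\end{proof}

Applying the lemma level by level, we may evaluate the image of a game on the original tree, with each leaf value $f$ replaced by $\pi(f)$.

\paragraph{Valued fields.}
We use the following standard facts~\cite{EP}. A local subring of a field is dominated by a valuation ring of that field. The extensions of a valuation to an algebraic closure are conjugate. In a valued field extension of transcendence degree $n$, the residue transcendence degree and the rational rank of the quotient of value groups are both at most $n$. We also need two deeper results.
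\begin{itemize}
\item[(V1)] An extension of nontrivially valued algebraically closed fields preserves the truth of first-order formulas~\cite{Rob}.
\item[(V2)] Let $\OO$ be a valuation ring with maximal ideal $\mathfrak m$, and let $S\supseteq\OO$ be a finitely generated $\OO$-algebra that is a domain of transcendence degree $n$. If $S/\mathfrak mS\ne0$, then $\dim S/\mathfrak mS=n$ \cite[Tag~00QK]{Stacks}.
\end{itemize}

\paragraph{Counting classes.}
For a fixed prime $p$, the following hold relative to every oracle~\cite{Toda,TO,BG,GKRST}:
\begin{equation}\label{eq:toda}
\Modp^{\Modp}=\Modp,\qquad
\#\cl P^{\Modp}\subseteq\cl{FP}^{\#\cl P},\qquad
\cl{PH}^{\Modp}\subseteq\cl P^{\#\cl P}.
\end{equation}
Division, and iterated sums and products of integers, are in uniform $\cl{TC}^0$~\cite{HAB}. By Kronecker substitution, so are iterated sums and products of densely written polynomials in a bounded number of variables. Suppose that a fixed uniform $\cl{TC}^0$ function is applied to exponentially long strings whose bits can be computed in $\CP j$. Then the output bits can be computed in $\CP{j+a}$, where $a$ depends only on the function; see~\cite{ABKM}.

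\section{Reducing Sentences to Valuation Games}\label{sec:reduction}

The \emph{scale} of a nonzero element of a value group is its archimedean class. We write $\gamma\ll\gamma'$ if $m|\gamma|<|\gamma'|$ for all integers $m$.

A \emph{parameter list} $U$ consists of \emph{small}, \emph{large} and \emph{unit} parameters, with a linear order on the small ones and one on the large ones. The words small and large refer to valuations. A tuple $u$ in a valued extension of a nontrivially valued field $K$ is \emph{generic over $K$} if:
\begin{itemize}
\item the small and large parameters have positive valuations of distinct scales, in the prescribed order, respectively below and above all scales of $K$;
\item the unit parameters have valuation $0$, and their residues are algebraically independent over the residue field of $K$.
\end{itemize}
In this case $\nu(\sum c_\alpha u^\alpha)=\min\nu(c_\alpha u^\alpha)$ for all $c_\alpha\in K$. This formula shows that generic tuples exist and that the valued field $\overline{K(u)}$ is unique up to isomorphism.

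A game $G$ over $\Z[A,U^{\pm1}]$ \emph{represents} a formula $\psi(A)$ if
\[
K\models\psi(a)\quad\Longleftrightarrow\quad G(a,u)\text{ is true}
\]
for every nontrivially valued algebraically closed field $K$, every tuple $a$ in $K$, and $u$ generic over $K$.

Suppose that $G(A,X,U)$ represents $\psi(A,X)$, where $X=(X_1,\ldots,X_n)$. We will construct a game that represents $\exists X\,\psi$. For a new parameter $E$, form $G^\sharp(A,X,U,E)$ by replacing each condition $\nu(f)>0$ with $\nu(f/E)\ge0$, and each condition $\nu(f)<0$ with $\nu(fE)\le0$.

The new parameter list consists of $s=2n+1$ copies $(U^i,E^i)$ of $(U,E)$, a large parameter $B$, and unit parameters $\tau_1,\ldots,\tau_n$. The scales are ordered by
\[
\begin{split}
E^s\ll\operatorname{small}(U^s)\ll\cdots\ll E^1&\ll\operatorname{small}(U^1)\ll K\\
&\ll B\ll\operatorname{large}(U^1)\ll\cdots\ll\operatorname{large}(U^s).
\end{split}
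\]
Define
\[
\Theta(X)\ :=\ \bigwedge_{j=1}^n\nu(BX_j)\ge0\ \wedge\ \bigwedge_{i=1}^sG^\sharp(A,X,U^i,E^i).
\]
After padding with empty systems, this is a game with one more round than $G$. All its relations are non-strict.

For the next two lemmas, fix $K$ and $a$, give the new parameters generic values, and let $\Omega$ be the algebraic closure of the field that they generate over $K$.

\begin{lemma}\label{lem:copies}
If $x\in K^n$ satisfies $\psi(a,x)$, then $\Theta(x)$ is true. If $\Theta(x)$ is true for some $x\in\Omega^n$, then $K\models\exists X\,\psi(a,X)$.
\end{lemma}
\begin{proof}
For the first assertion, $G(a,x,U^i)$ is true for each $i$. Its leaf values are algebraic over $K(U^i)$, all of whose scales lie above that of $E^i$. So passing to $G^\sharp$ changes the truth of no leaf. Also $\nu(Bx_j)\ge0$, since $B$ is large.

For the second assertion, put $K_1=K(x)$. Values with distinct scales that do not occur in $K$ are linearly independent modulo $\nu(K^\times)$. Hence $K_1$ has at most $n$ such scales. The residue field of $K_1$ has transcendence degree at most $n$ over that of $K$. Since the residues of all the unit parameters are jointly independent over the latter, at most $n$ copies have unit parameters that become dependent over the former. We can therefore choose $i\in[s]$ such that:
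\begin{enumerate}
\item[(a)] no scale of $(U^i,E^i)$ occurs in $K_1$;
\item[(b)] the residues of the unit parameters in $U^i$ are algebraically independent over the residue field of $K_1$.
\end{enumerate}

We now discard the scales of the later copies. Let $\Delta$ be the convex subgroup of $\nu(\Omega^\times)$ generated by the values of $B$ and of the large parameters in $U^1,\ldots,U^i$. Let $\Delta_0=\{\gamma:\gamma\ll\nu(E^i)\}$. The set
\[
\OO=\{z\in\Omega:\nu(z)\ge\gamma\text{ for some }\gamma\in\Delta\}
\]
is a valuation ring, and its residue field $\Omega'$ is algebraically closed. For a unit $z$ of $\OO$ with residue $\bar z$, put $\nu'(\bar z)=\nu(z)+\Delta_0\in\Delta/\Delta_0$. This is a valuation on $\Omega'$, and $K$ embeds in $\Omega'$ as a valued field.

The ring $\OO$ contains $x$, because $\nu(Bx_j)\ge0$. It contains the parameters of copy $i$ and their inverses. By integrality it contains all coordinates in the tree of $G^\sharp(a,x,U^i,E^i)$. For $z\in\OO$, each of the conditions $\nu(z)\ge0$ and $\nu(z)\le0$ implies the same condition on $\nu'(\bar z)$. By Lemma~\ref{lem:zeros}, $G^\sharp(a,\bar x,\bar U^i,\bar E^i)$ is true in $\Omega'$. Since $\nu'(\bar E^i)>0$, so is $G(a,\bar x,\bar U^i)$.

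We claim that $\bar U^i$ is generic over $K(\bar x)$. A nonzero value of $K(\bar x)$ is the image of a value of $K_1$ in $\Delta\setminus\Delta_0$. Every scale of $\Omega$ belongs to $K$ or to a parameter. By (a), the scale of this value belongs to $K$, to $B$, or to a copy $j<i$. It thus lies above the small scales of $U^i$ and below the large ones.

Next, take a nonzero polynomial in the unit parameters of $\bar U^i$ with coefficients in $K[\bar x]$. Lift its nonzero coefficients to $K[x]$; the lifts are units of $\OO$. By (b), the valuation of the lifted polynomial is the minimum of the valuations of its coefficients. The same then holds for $\nu'$. This gives the required independence of residues and proves the claim.

It follows that $\bar U^i$ is generic over the algebraic closure $K'$ of $K(\bar x)$ in $\Omega'$. Hence $K'\models\psi(a,\bar x)$, and (V1) completes the proof.
\end{proof}

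For a play $w$ of $\Theta$, let $F_w(X,Y)=0$ denote all the equations along $w$, and let $f_w(X,Y)$ be its final polynomial. Given plays $w^1,\ldots,w^n$, take disjoint blocks of variables $Y^1,\ldots,Y^n$ and consider the system
\begin{equation}\label{eq:sample}
F_{w^j}(X,Y^j)=0,\qquad
X_j^d=B^{-d-1}\bigl(\tau_j-f_{w^j}(X,Y^j)\bigr)\qquad(j\in[n]).
\end{equation}
Give each $X_j$ weight $1$, scale the weights of the $Y^j$ as before, and let $d$ be any integer exceeding the weighted degrees of the $f_{w^j}$. Then~\eqref{eq:sample} is monic in $(X,Y^1,\ldots,Y^n)$.

\begin{lemma}\label{lem:sample}
If $\Theta(x_0)$ is true for some $x_0\in K^n$, then there are plays $w^1,\ldots,w^n$ and a zero $(x,y^1,\ldots,y^n)$ of~\eqref{eq:sample} in $\Omega$ such that $\Theta(x)$ is true.
\end{lemma}
\begin{proof}
Let $L$ be the algebraic closure of the field generated over $K$ by all parameters other than $\tau_1,\ldots,\tau_n$. Write $\OO_L$ for its valuation ring and $\mathfrak m$ for the maximal ideal. Form the tree of $\Theta$ over $\overline{L(X)}$, with $X$ indeterminate, and let $\DD$ be the $L[X]$-algebra generated by all coordinates in this tree. It is integral over $L[X]$, so $X\mapsto x_0$ extends to a homomorphism $\pi:\DD\to L$.

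We define a finite set $H\subseteq\overline{L(X)}$ from the leaves whose conditions hold under $\pi$. Such a leaf, with value $f$, contributes $f$ if its condition is $\nu(f)\ge0$. It contributes $1/f$ if its condition is $\nu(f)\le0$; in this case $\pi(f)\neq0$. By Lemma~\ref{lem:zeros} and the monotonicity of AND--OR trees, $\Theta(X)$ is true under every valuation of $\overline{L(X)}$ that is nonnegative on $H$.

The set $H$ contains $BX_1,\ldots,BX_n$, so $S=\OO_L[H]$ has transcendence degree $n$. The map $\pi$ induces an $\OO_L$-algebra homomorphism $S\to\OO_L$, so $S/\mathfrak mS\ne0$. By (V2), there is a prime $\mathfrak q\supseteq\mathfrak mS$ modulo which $n$ elements of $H$ are algebraically independent over $\OO_L/\mathfrak m$.

Choose a valuation ring of $\overline{L(X)}$ that dominates $S_{\mathfrak q}$. Its valuation extends that of $L$ and makes $\Theta(X)$ true. The $n$ chosen elements of $H$ come from leaf values $f_{w^j}(X,y^j)$, and these leaf values are units with algebraically independent residues. Since $\nu(BX_j)\ge0$ and $\nu(B)>0$, the elements
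\[
\tau_j':=f_{w^j}(X,y^j)+B^{d+1}X_j^d
\]
have the same residues. Thus $\tau'$ is a generic tuple of unit parameters over $L$, and $\overline{L(X)}=\overline{L(\tau')}$. There is consequently an isomorphism of valued fields $\overline{L(X)}\to\Omega$ over $L$ that sends $\tau'$ to $\tau$. The image of $(X,y^1,\ldots,y^n)$ is the required zero.
\end{proof}

\begin{proposition}\label{prop:represent}
Fix $\omega$. Given an instance of $\Th_\omega(k)$, regarded as a formula in the free variable $\varepsilon$, one can compute in polynomial time a succinct game of depth at most $2\omega+8$ that represents it. For a fixed prime $p$, all degrees $d_i$ can be taken of the form $p^{2^e}-1$.
\end{proposition}
\begin{proof}
First quantify the values of all circuit gates in a new innermost block. This makes every polynomial sparse. Next use the equivalence
\[
\nu(f)\ge\nu(g)\quad\Longleftrightarrow\quad\forall z\,\bigl(\nu(zg)\ge0\Rightarrow\nu(zf)\ge0\bigr),
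\]
which holds in every nontrivially valued field, also when $g=0$. We obtain a prenex formula with at most $\omega+3$ blocks, all of whose atoms have the form $\nu(f)\ge0$.

Its quantifier-free part is represented by a game of depth two with empty systems. The existential player assigns truth values to the atoms, and the universal player chooses one atom to check. If the assignment falsifies the Boolean formula, the final condition is $\nu(1)>0$.

Negation swaps the quantifiers and complements the relations. To represent $\exists X\,\psi$, let the existential player choose $w^1,\ldots,w^n$ and a zero of~\eqref{eq:sample}, and continue with $\Theta(x)$. Strings that encode no choice are read as copies of a fixed valid choice. Lemmas~\ref{lem:copies} and~\ref{lem:sample} show that this game is correct.

Each block adds two rounds. It increases the number of parameters, the number of variables and the description length polynomially. As $d$ only has to be large enough, we may take it of the stated form.
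\end{proof}

It remains to replace the parameters by powers of $\varepsilon$. We do this by a connectedness argument.

\begin{lemma}\label{lem:rigid}
Let $G$ be a game with strict relations over a domain $\DD$. Suppose that each leaf polynomial factors in $\DD[Z]$, up to a unit, as $\chi_w^+\chi_w^-$, where the two factors generate the unit ideal. For a homomorphism $\pi$ from $\DD$ to an algebraically closed field, evaluate $G$ by reading $\nu(f_w)>0$ as $\chi_w^+(f_w)=0$ and $\nu(f_w)<0$ as $\chi_w^-(f_w)=0$. Then the result does not depend on $\pi$.
\end{lemma}
\begin{proof}
By the Cayley--Hamilton theorem, $\Spec\cA_w$ is the disjoint union of the zero sets of $\chi_w^+(f_w)$ and $\chi_w^-(f_w)$. Both are therefore open and closed. The maps $\Spec\cA_{w_1,\ldots,w_j}\to\Spec\cA_{w_1,\ldots,w_{j-1}}$ are finite and free, and hence open and closed.

At an existential round, the set of true positions is a finite union of images of sets of true positions. At a universal round, the same holds for false positions. By backward induction all these sets are open and closed. Finally, $\Spec\DD$ is connected.
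\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take the game of Proposition~\ref{prop:represent}, with parameters generic over $\KK$. Add a small parameter $E_0$ below all existing scales. Replace the conditions
\[
\nu(f)\ge0,\quad \nu(f)>0,\quad \nu(f)\le0,\quad \nu(f)<0
\]
respectively by
\[
\nu(fE_0)>0,\quad \nu(f/E_0)>0,\quad \nu(f/E_0)<0,\quad \nu(fE_0)<0 .
\]
The resulting game $G$ has the same truth value and no ties. We may therefore compose $\nu$ with a valuation of the residue field without changing the truth of any leaf. Choose one that is lexicographic in the residues of the unit parameters.

Let $k_0$ be the prime field of $k$, and let $V_1,\ldots,V_r$ list $\varepsilon$ and all parameters by decreasing scale. The valuation on $k_0(V)$ is now the lexicographic monomial valuation. No root of $\chi_w\in k_0[V^{\pm1}][Z]$ has valuation zero. Factoring $\chi_w$ into linear factors shows that exactly one of its terms, say $c_wV^{\alpha_w}Z^{m_w}$, has a coefficient of least valuation.

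Let $C$ be an exponential integer exceeding twice the absolute value of every exponent in every $\chi_w$. Make the invertible change of variables $V_i=\prod_{j\ge i}z_j^{C^{j-i}}$. The exponent of $z_j$ in $V^a$ is $\sum_{i\le j}a_iC^{j-i}$. If $a$ is lexicographically positive and $|a_i|<C$ for all $i$, these exponents are nonnegative and not all zero. Thus $V^{-\alpha_w}\chi_w$ lies in $k_0[z_1,\ldots,z_r][Z]$ and reduces to $c_wZ^{m_w}$ at $z=0$.

Now pass to $G_t$ with $t=1+z_0(z_1\cdots z_r)^{C'}$. For a large enough exponential integer $C'$, the last conclusion also holds for the leaf polynomials of $G_t$, in the variables $z_0,\ldots,z_r$. Weierstrass preparation over $\Lambda=k_0[[z_0,\ldots,z_r]]$ gives a factorisation in $\Lambda[Z]$,
\[
V^{-\alpha_w}\chi_w=\chi_w^+\chi_w^-,
\]
where $\chi_w^+$ is monic and reduces to $Z^{m_w}$, and $\chi_w^-$ reduces to $c_w$. By Nakayama's lemma the factors generate the unit ideal. Under any local homomorphism from $\Lambda$ to a valuation ring, the roots of $\chi_w^+$ have positive valuation and those of $\chi_w^-$ have negative valuation.

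Apply Lemma~\ref{lem:rigid} to $\DD=\Lambda[1/(z_1\cdots z_r)]$. Setting $z_0=0$ and embedding in $k_0((z_r))\cdots((z_1))$, with its lexicographic valuation, gives the truth value of the sentence. Hence we get the same truth value, with no ties, on setting $z_1=\cdots=z_r=\varepsilon$ and taking $z_0$ to be $0$ or a positive power of $\varepsilon$.

The algorithm substitutes the corresponding powers of $\varepsilon$ for the $V_i$ in $G$ and outputs the result, with $\ell_0=rC'$. All exponents have polynomially many bits.
\end{proof}

\section{Stable Games are in a Fixed Level of the Counting Hierarchy}\label{sec:algorithm}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:reduction} and Propositions~\ref{prop:p} and~\ref{prop:zero}.

\subsection{Positive Characteristic}\label{sec:p}

The recursion below is the continued fraction for the matching polynomial of a tree~\cite{God}. Farhi, Goldstone, and Gutmann~\cite{FGG} use a recursion of this kind to evaluate NAND trees. Our edge weights are chosen to limit cancellation in characteristic $p$.

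\begin{proposition}\label{prop:p}
If $k$ has characteristic $p>0$, then stable games of any fixed depth $h$ can be evaluated in $\cl P^{\CP2}$.
\end{proposition}
\begin{proof}
Put $R=\F_p[\varepsilon^{\pm1},t]$. We first arrange that all zeros are simple. For each system of $G_t$, take the discriminant of the trace form in the monomial basis, and then its norm down to $R$. At $t=0$ the systems are $Y_i^{d_i}=1$, with $p\nmid d_i$, so these norms are nonzero. They have exponential degrees.

Choose an exponential $\ell>\ell_0$ exceeding twice the absolute value of every exponent of $\varepsilon$ in these norms. Expanding in powers of $t-1$ shows that they remain nonzero at $t=1+\varepsilon^\ell$. So all systems have simple zeros, both for indeterminate $t$ and for $t=1+\varepsilon^\ell$.

Insert unary negation nodes to turn the game tree into a NAND tree of height at most $2h+1$. An internal node is then true exactly when it has a false child. As there are no ties, we can arrange that a leaf with value $f$ is true exactly when $\nu(f)<0$.

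Introduce indeterminates $\theta$ and $\xi_{j,i}$. If a child $c$ is reached by the move $(w_j,y)$ in round $j$, put
\[
r_c=\xi_{j,0}^{\,w_j}\prod_i\sum_{e<d_i}(\xi_{j,i}\,y_i)^e,
\]
where $w_j$ is read as an integer. The geometric sums have polynomial-size circuits. For the child of an inserted unary node, put $r_c=1$. For an integer $\lambda$ to be chosen, define
\begin{equation}\label{eq:S}
S_v=\theta+f^\lambda\ \text{ at a leaf with value }f,\qquad
S_v=\theta+\sum_{c\text{ child of }v}\frac{r_c}{S_c}\ \text{ otherwise}.
\end{equation}
Each $S_v$ is $\theta+O(1)$ as $\theta\to\infty$, and so is a nonzero rational function. Extend $\nu$ to $\KK(\theta,\xi)$ by giving a polynomial the least valuation of its terms, with $\nu(\xi_{j,i})=0$ and $\nu(\theta)=\lambda$.

\begin{claim}\label{claim:gap}
For a suitable exponential $\lambda$, at $t=1+\varepsilon^\ell$ the game is true if and only if $\nu(S_{\mathrm{root}})<0$.
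\end{claim}
\begin{proof}
Consider a node whose children are moves in round $j$, and elements $s_c$ that do not involve the variables $\xi_{j,i}$. The coefficient vector of $\sum_cr_cs_c$ in these variables is $W(s_c)_c$. Here $W$ is block diagonal, with one square block $(y^\gamma)_{\gamma,y}$ for each $w_j$. The square of the determinant of a block is the discriminant considered above, and so is nonzero.

The entries of $W$ and these discriminants are roots of monic polynomials over $\F_p[\varepsilon^{\pm1}]$ of exponential degrees. Their valuations, when finite, are therefore exponentially bounded in absolute value. By Cramer's rule there is an exponential $\beta$, independent of $\lambda$, such that all entries of $W$ and $W^{-1}$ have valuation at least $-\beta$. Hence
\begin{equation}\label{eq:loss}
\Bigl|\nu\Bigl(\sum_cr_cs_c\Bigr)-\min_c\nu(s_c)\Bigr|\le\beta .
\end{equation}
This applies to $s_c=1/S_c$, which involves only the $\xi$-variables of later rounds. It holds trivially at inserted unary nodes.

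Let $D$ be an exponential bound on the degrees of the leaf polynomials. Every leaf value satisfies $|\nu(f)|\ge1/D$. Take $\lambda=(2h+2)\beta D$. We show by induction that a node $v$ of height at most $e\le2h+1$ satisfies
\[
\nu(S_v)\le-(2h+2-e)\beta\ \text{ if $v$ is true},\qquad
\nu(S_v)\ge(2h+2-e)\beta\ \text{ if $v$ is false}.
\]
For leaves this follows from the choice of $\lambda$. If all children of $v$ are true, then every $1/S_c$ has valuation at least $(2h+3-e)\beta$. If some child is false, then some $1/S_c$ has valuation at most $-(2h+3-e)\beta$. In both cases~\eqref{eq:loss} gives the required bound, and adding $\theta$ preserves it.
\end{proof}

Now let $t$ be indeterminate. Let $M_v$ be the product of $S_u$ over all nodes $u$ in the subtree rooted at $v$, and put $M_v^-=M_v/S_v$. At a leaf, $M_v=\theta+f^\lambda$ and $M_v^-=1$. At an internal node,
\begin{equation}\label{eq:M}
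M_v^-=\prod_cM_c,\qquad
M_v=\theta\prod_cM_c+\sum_cr_cM_c^-\prod_{c'\ne c}M_{c'} .
\end{equation}
Write $M$ and $M^-$ for the values at the root.

\begin{claim}\label{claim:poly}
Both $M$ and $M^-$ lie in $R[\theta,\xi]$ and have exponential degrees. The game is true if and only if $\nu(M)<\nu(M^-)$ after the substitution $t=1+\varepsilon^\ell$.
\end{claim}
\begin{proof}
By~\eqref{eq:M}, both are polynomials of exponential degree in $\varepsilon^{\pm1},\theta,\xi$ and the coordinates in the tree. These coordinates are integral over $R$ and separable over its fraction field. The Galois group permutes the tree and so fixes $M$ and $M^-$. Since $R$ is integrally closed, their coefficients lie in $R$.

The characteristic polynomial of a coordinate bounds its pole orders along $\varepsilon=0$, $\varepsilon=\infty$ and $t=\infty$ exponentially. This gives the degree bound.

Extend the substitution $t=1+\varepsilon^\ell$ to the coordinates. By Lemma~\ref{lem:zeros} and the simplicity of the zeros, it maps the tree bijectively onto the specialised tree. There $S_{\mathrm{root}}=M/M^-$, and Claim~\ref{claim:gap} applies.
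\end{proof}

It remains to compute the coefficients of $M$ and $M^-$. We describe this for $M$; for $M^-$, omit the root from the product.

\emph{Explicit branches.} All the $d_i$ divide the largest of them. Hence all $d_i$-th roots of unity lie in one field $\F_q$ of polynomial degree over $\F_p$. At $t=0$, the zeros of each system are tuples $\zeta$ of these roots of unity, and the Jacobian is invertible. By Hensel's lemma, applied round by round, each $\zeta$ lifts to a unique zero over $\F_q[\varepsilon^{\pm1}][[t]]$. Counting shows that these are all the zeros. So the nodes have polynomial-length labels built from the $w_j$ and the tuples $\zeta$.

Choose an exponential $\kappa$ exceeding the $t$-degrees of $M$ and $M^-$. For a system $F=0$, start from $y=\zeta$ and the inverse $J$ of the Jacobian at $t=0$, and repeat
\[
y\leftarrow y-JF(y),\qquad J\leftarrow2J-JF'(y)J .
\]
Each step doubles the $t$-adic precision. Doing this round by round, we construct from the label of a node polynomial-size circuits in $\varepsilon^{\pm1},t$ that agree with its coordinates modulo $t^\kappa$.

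Use these circuits in~\eqref{eq:S} and~\eqref{eq:M} to define $\widetilde S_v$, $\widetilde M_v$ and $\widetilde M$. The $\widetilde M_v$ are nonzero Laurent polynomials of exponential degree. Since~\eqref{eq:M} has no divisions, $\widetilde M\equiv M\pmod{t^\kappa}$. Let $m$ be the number of variables of $\widetilde M$. Enlarge $\F_q$ so that $q-1$ exceeds twice an exponential bound on the absolute values of its exponents.

\emph{Nested sums.} Let $\F$ be an extension of $\F_q$ of polynomial degree, and let $a\in(\F^\times)^m$. Evaluate the recursion for $\widetilde S_v$ at $a$, with the convention $1/0=0$, and call the result $s_v(a)$. An exponential sum in $\F$ can be computed coordinatewise over $\F_p$ by counting modulo $p$. The tree has constant height, so the first identity in~\eqref{eq:toda} shows that $(v,a)\mapsto s_v(a)$ is in $\cl{FP}^{\Modp}$. This is the step at which the level ceases to depend on $h$.

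Call $a$ \emph{regular} if no $s_v(a)$ is zero. In that case $\widetilde M(a)=\prod_vs_v(a)$. Otherwise, a lowest node $v$ with $s_v(a)=0$ satisfies $\widetilde M_v(a)=0$. The nonzero Laurent polynomial
\[
b\ \longmapsto\ \prod_{a\in(\F_q^\times)^m}\prod_v\widetilde M_v(b_1a_1,\ldots,b_ma_m)
\]
has exponential degree. Hence, for a large enough $\F$ of polynomial degree, some coset $b\cdot(\F_q^\times)^m$ consists of regular points. The field $\F$, such a point $b$, and a generator $g$ of $\F^\times$ can all be found by prefix search with an oracle in $\cl{PH}^{\Modp}$.

\emph{One product.} For regular $a$ we have $\widetilde M(a)=g^{E(a)}$, where
\[
E(a)=\#\{(v,e,e'):\ g^e=s_v(a),\ \ 0\le e'<e<|\F|-1\}.
\]
By~\eqref{eq:toda}, this function is in $\#\cl P^{\Modp}\subseteq\cl{FP}^{\#\cl P}$.

\emph{Coefficients.} For an exponent vector $\alpha$ within the degree bound, the corresponding coefficient of $\widetilde M$ is
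\[
(-1)^m\sum_{a\in b\cdot(\F_q^\times)^m}a^{-\alpha}\,\widetilde M(a).
\]
The coefficients of $t$-degree below $\kappa$ are those of $M$. Substituting $t=1+\varepsilon^\ell$ takes one more exponential sum, whose binomial coefficients are computed modulo $p$ by Lucas's theorem. Thus the coefficients of the two specialised polynomials can be computed with an oracle in $\Modp^{\#\cl P}$.

Finally, the inequality in Claim~\ref{claim:poly} says that some nonzero term of $M$ has smaller valuation than every nonzero term of $M^-$. The whole computation therefore lies in
\[
\cl{PH}^{\Modp^{\#\cl P}}\subseteq\cl P^{\#\cl P^{\#\cl P}}=\cl P^{\CP2},
\]
by the last inclusion in~\eqref{eq:toda}.
\end{proof}

\subsection{Characteristic Zero}

We need to approximate all the roots of a polynomial in constant depth. The following proof ranks the roots using a variant of Newman's rational approximation to the sign function~\cite{New}.

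\begin{lemma}\label{lem:roots}
There is a uniform $\cl{TC}^0$ function that takes a densely written nonconstant $P\in\Z[Z]$ and an integer $m$ in unary, and outputs a list of elements of $\Q(\mathrm i)$ such that every complex root of $P$ is within $2^{-m}$ of an entry.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_r$ be the roots, with multiplicity, and put $J=r^2$. The arguments of the numbers $\mu=1+\mathrm ij/J$, for $0\le j\le J$, lie in $[0,\pi/4]$ and are at least $1/(2J)$ apart. So for each nonzero difference $z_a-z_c$, at most one $\mu$ makes the angle between $\mu(z_a-z_c)$ and the imaginary axis less than $1/(4J)$. Hence there is a $\mu$ for which every nonzero $x=\mu(z_a-z_c)$ satisfies $|\operatorname{Re}x|\ge|x|/(8J)$. The classical bounds on root size and separation give a polynomially bounded $b$ such that $|z_a|\le2^b$ and $2^{-b}\le|x|\le2^b$ for all these $x$.

For a positive integer $s$, define
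\[
B_\pm(x)=\prod_{e=-b}^{b}(2^e\pm x),\qquad
\sigma(x)=\frac{B_+(x)^s}{B_+(x)^s+B_-(x)^s}.
\]
If $\operatorname{Re}x>0$, every ratio $|2^e-x|/|2^e+x|$ is below $1$. For the $x$ above with positive real part, and $e$ with $2^e\le|x|\le2^{e+1}$, the square of this ratio is
\[
1-\frac{4\cdot2^e\operatorname{Re}x}{|2^e+x|^2}\le1-\frac1{18J}.
\]
Also $\sigma(-x)=1-\sigma(x)$. So at all the points $\mu(z_a-z_c)$ the denominator of $\sigma$ is nonzero. For $s\ge36J$, the value of $\sigma$ there is within $2\exp(-s/(36J))$ of $1$, $\frac12$ or $0$, according to the sign of the real part.

Put $\rho(Z)=2\sum_c\sigma(\mu(Z-z_c))$. Then $\rho(z_a)$ is close to the integer
\[
\rho_a=2\,\#\{c:\operatorname{Re}\mu z_c<\operatorname{Re}\mu z_a\}+\#\{c:z_c=z_a\},
\]
and distinct roots give distinct integers. Let $L_0,\ldots,L_{2r}$ be the Lagrange basis for the nodes $0,\ldots,2r$. Near these nodes its derivatives are at most $2^{r^{O(1)}}$. So a polynomially bounded $s$ ensures that, for $e=\rho_a$, the number
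\[
\frac{\sum_cz_c\,L_e(\rho(z_c))}{\sum_cL_e(\rho(z_c))}
\]
is within $2^{-m}$ of $z_a$. We output this number for every $\mu$ and $e$, writing $0$ when a denominator vanishes.

It remains to compute the two nested sums of rational functions over the roots. The sum $\sum_cf(z_c)/g(z_c)$ is the coefficient of $T$ divided by the constant term in $\prod_c(g(z_c)+Tf(z_c))$. For a polynomial $f$, possibly with a bounded number of further variables, $\prod_cf(z_c)$ is the coefficient of $X^r$ in
\[
\sum_{e=0}^r\frac1{e!}\Bigl(\sum_{j=1}^r\frac{(-1)^{j-1}X^j}{j}\sum_cf(z_c)^j\Bigr)^e .
\]
The innermost sums are linear combinations of power sums of the roots. These power sums are the coefficients of $P'/P$ at infinity, which a truncated geometric series computes. Altogether we use a bounded number of layers of iterated sums and products in a bounded number of variables.
\end{proof}

\begin{proposition}\label{prop:zero}
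There is an absolute constant $c$ such that, for $k=\Q$, stable games of any fixed depth can be evaluated in $\CP c$.
\end{proposition}
\begin{proof}
We use only $t=1$. As there are no ties, each $\chi_w\in\Z[\varepsilon^{\pm1}][Z]$ has exactly one term of least order in $\varepsilon$. Put $\eta=2^{-D}$, where $D$ is exponential and so large that this term exceeds the sum of all the others in modulus whenever $0<\varepsilon\le\eta$ and $\frac12\le|Z|\le2$. For $\varepsilon\in(0,\eta]$, let the \emph{complex game} be the game played over $\CC$, with $\nu(f)>0$ read as $|f|<1$ and $\nu(f)<0$ read as $|f|>1$. None of its leaf values has modulus in $[\frac12,2]$.

We claim that the complex game has the truth value of $G$. Factor the leaf polynomials as in the proof of Theorem~\ref{thm:reduction}, now over the ring $\CC\{\varepsilon\}$ of convergent power series. Let $\DD$ be the $\CC[\varepsilon^{\pm1}]$-algebra generated by the finitely many coefficients of the factors and of identities showing that they generate the unit ideal.

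The domain $\DD$ embeds in $\overline{\CC((\varepsilon))}$. It also maps to $\CC$ by evaluation at any sufficiently small $\varepsilon>0$, and then the roots of $\chi_w^+$ lie inside the unit circle and those of $\chi_w^-$ outside. Lemma~\ref{lem:rigid} proves the claim for these $\varepsilon$. The multiset of zeros of a monic system varies continuously with its coefficients, and no leaf value crosses the unit circle. By backward induction, the truth value of a position is locally constant. Hence the claim holds on all of $(0,\eta]$.

Set $\varepsilon=\eta$. For each partial play $w$ and each variable $Y_i$ in its last block, we compute a nonzero $P_{w,i}\in\Z[Z]$ that vanishes at all possible values of $Y_i$. In the monic system along $w$, substitute $Y_j^{a_j}$ for $Y_j$, where $a_j$ is its weight. Clear the negative powers of $\varepsilon$ and homogenise with a variable $Y_0$. There are no zeros at infinity. By the Poisson formula, the resultant of these forms and $ZY_0^{a_i}-Y_i^{a_i}$ is, up to sign and a power of $\varepsilon$, a product of the factors $Z-y_i$, in which every zero $y$ of the original system occurs.

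The bits of the coefficients of the resultant of sparse forms over a polynomial ring over $\Z$ form a language in $\cl{CH}$ \cite[Theorem~6.7]{AGS}; see~\cite[Section~5]{BSTW} for the sparse encoding. This is one fixed language. Substituting $\eta$ and clearing denominators therefore gives the bits of $P_{w,i}$ at an absolute level of $\cl{CH}$.

Let $m$ be an exponential integer, to be chosen. Apply Lemma~\ref{lem:roots} to $P=P_{w,i}$, and keep only the entries $z$ with $|P(z)|\le2^{-m\deg P}$. Each kept entry is within $2^{-m}$ of a root. If the list is computed to a large enough exponential precision, each root is within $2^{-m}$ of a kept entry.

Choose one root of $P_{w,i}$ for each variable along a partial play. These algebraic numbers have exponential logarithmic height and generate a field of exponential degree. By Liouville's inequality, an equation of the game either holds at such a tuple or fails by at least $2^{-D'}$, where $D'$ is exponential and independent of $m$. Now take $m$ sufficiently large. Then every kept entry is within $2^{-m}$ of exactly one root. Moreover, evaluating the equations at a tuple of kept entries determines whether the corresponding roots form a legal position, and evaluating $f_w$ determines whether that leaf is true.

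These tests are fixed uniform $\cl{TC}^0$ computations on strings of exponential length. So they lie in $\CP{c_0}$ for an absolute constant $c_0$. The game now quantifies, with constantly many alternations, over the strings $w_j$ and over polynomial-length indices into the lists. By Toda's theorem, it can be evaluated in $\cl{PH}^{\CP{c_0}}\subseteq\cl P^{\CP{c_0+1}}\subseteq\CP{c_0+2}$.
\end{proof}

\section{Relating the Result to Border Problems and to PH}\label{sec:relations}

\begin{corollary}
Let $f$ and $g$ be polynomial maps over $k$ into $\overline k^{\,m}$, given by circuits. The following problems are in $\cl P^{\CP2}$ if $k$ is finite, and in $\CP c$ if $k=\Q$.
\begin{enumerate}
\item HN and APS for $f$.
\item Is $\overline{\operatorname{im}f}\subseteq\overline{\operatorname{im}g}$?
\item Is $\operatorname{im}f$ Zariski closed?
\item Given $m$ distinct monomials and $r$ in unary, are there $r$ points over $\overline k$ that form a hitting set for the polynomials whose coefficient vectors on these monomials lie in $\overline{\operatorname{im}f}$?
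\end{enumerate}
\end{corollary}
\begin{proof}
Extending the field from $\overline k$ to $\KK$ changes none of the answers. For $y\in\KK^m$ we have
\[
y\in\overline{f(\KK^n)}\quad\Longleftrightarrow\quad
\forall u\ \exists x\ \bigwedge_{i=1}^m\nu\bigl(u\,(f_i(x)-y_i)\bigr)\ge0 .
\]
The right side implies the left because polynomials are continuous. Conversely, if $y$ lies in the closure, then~\cite[Theorem~4.2]{GSS} gives $x\in\KK[T^{\pm1}]^n$ with $f_i(x)-y_i\in T\KK[T]$ for all $i$. Given $u$, substitute for $T$ a sufficiently high power of $\varepsilon$. Each problem is thus expressed by a polynomial-size sentence with a bounded number of blocks, and Theorem~\ref{thm:main} applies.
\end{proof}

Restricting the variables by $x^2=x$ shows that $\Th_\omega(k)$ is hard for the $\omega$-th level of $\cl{PH}$. With unrestricted $\omega$ the problem is $\cl{PSPACE}$-hard. So the requirement that $\omega$ be fixed cannot simply be dropped unless $\cl{CH}=\cl{PSPACE}$.

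Our results do not settle whether APS lies in $\cl{PH}$, or even in $\cl P^{\cl{PP}}$. Over $\Q$ we have not optimised $c$, and we claim no improvement in the level for APS alone. Proposition~\ref{prop:represent} holds for all nontrivially valued algebraically closed fields. However, Section~\ref{sec:algorithm} gives no fixed level for $\overline{\Q}_p$, nor when the characteristic is written in binary as part of the input.

\begin{thebibliography}{GKRST95}
\small
\bibitem[ABKM09]{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B.~Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38, 2009.
\bibitem[AGOS26]{AGOS} R.~Andrews, A.~Garg, R.~Oliveira, and \'E.~Schost. Some algebraic and geometric computations in CH via Chow forms. arXiv:2611.05289.
\bibitem[AGS26]{AGS} R.~Andrews, A.~Garg, and \'E.~Schost. Hilbert's Nullstellensatz is in the counting hierarchy. FOCS 2026. arXiv:2602.17904.
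\bibitem[AHPS26]{AHPS} S.~Agarwal, A.~Hari, A.~Pandey, and H.~Shukla. Approximate polynomial satisfiability and integral closure membership in the counting hierarchy. arXiv:2610.42138.
\bibitem[BG92]{BG} R.~Beigel and J.~Gill. Counting classes: thresholds, parity, mods, and fewness. \emph{Theoret. Comput. Sci.} 103, 1992.
\bibitem[BSTW26]{BSTW} N.~Balaji, M.~Shirmohammadi, S.~Tavenas, and J.~Worrell. Approximate polynomial satisfiability is in the counting hierarchy. arXiv:2610.00644.
\bibitem[EP05]{EP} A.~J.~Engler and A.~Prestel. \emph{Valued Fields}. Springer, 2005.
\bibitem[FGG08]{FGG} E.~Farhi, J.~Goldstone, and S.~Gutmann. A quantum algorithm for the Hamiltonian NAND tree. \emph{Theory Comput.} 4, 2008.
\bibitem[GKRST95]{GKRST} F.~Green, J.~K\"obler, K.~Regan, T.~Schwentick, and J.~Tor\'an. The power of the middle bit of a \#P function. \emph{J. Comput. System Sci.} 50, 1995.
\bibitem[God93]{God} C.~D.~Godsil. \emph{Algebraic Combinatorics}. Chapman and Hall, 1993.
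\bibitem[GSS19]{GSS} Z.~Guo, N.~Saxena, and A.~Sinhababu. Algebraic dependencies and PSPACE algorithms in approximative complexity over any field. \emph{Theory Comput.} 15, 2019.
\bibitem[HAB02]{HAB} W.~Hesse, E.~Allender, and D.~A.~M.~Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.} 65, 2002.
\bibitem[KLP]{KLP} F.-V.~Kuhlmann, H.~Lombardi, and H.~Perdry. Dynamic computations inside the algebraic closure of a valued field. arXiv:2202.05512.
\bibitem[Koi97]{Koi} P.~Koiran. Randomized and deterministic algorithms for the dimension of algebraic varieties. FOCS 1997.
\bibitem[Mei26]{Mei} A.~Meiburg. $\exists\mathbb R\subseteq\cl{CH}$. arXiv:2610.10514.
\bibitem[New64]{New} D.~J.~Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11, 1964.
\bibitem[OAI26]{OAI} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, \texttt{github.com/openai/math}, October 2026.
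\bibitem[Rob56]{Rob} A.~Robinson. \emph{Complete Theories}. North-Holland, 1956.
\bibitem[Sta]{Stacks} The Stacks Project. \texttt{stacks.math.columbia.edu}.
\bibitem[TO92]{TO} S.~Toda and M.~Ogiwara. Counting classes are at least as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 21, 1992.
\bibitem[Tod91]{Toda} S.~Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM J. Comput.} 20, 1991.
\bibitem[Wei84]{Wei} V.~Weispfenning. Quantifier elimination and decision procedures for valued fields. In \emph{Models and Sets}, Lecture Notes in Math. 1103, Springer, 1984.
\end{thebibliography}

\end{document}
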